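\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\Ch}{\mathcal K}
\newcommand{\End}{\operatorname{End}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\id}{\mathrm{id}}

\title{Maximal Commutative Families of Corner Minors\\
in Reflection Equation Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

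\begin{document}
\maketitle
\begin{abstract}
Talalaev has shown that the $n$ northeastern quasideterminants of the
generating matrix $L$ of the reflection equation (RE) algebra of
$\gl_n$ commute. We prove that those of $L-u$ commute for all values of
the spectral parameter. The coefficients of the associated minors
generate a polynomial algebra in $n+\lfloor n^2/4\rfloor$ variables,
which is a maximal commutative subalgebra of the RE algebra. This is a
case of a construction for any simple Lie algebra with a chain of Levi
subalgebras. The resulting family is commutative and algebraically
independent in every type, and it is maximal in types $A$, $B$, $C$,
$D$. Maximality is proved by degenerating the generators to cluster
monomials on the base affine space. At $q=1$ the family of type $A$
becomes the $k$-chop family of the full Toda system.
\end{abstract}

\section{Introduction}

The integrals of the full Toda system are built from the corner minors
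of a matrix $X-u$. This $k$-chop construction is due to Deift, Li, Nanda
and Tomei \cite{DLNT}. Gekhtman and Shapiro extended it to simple Lie
algebras \cite{GS}. It was quantized in $U(\gl_n)$ by Skrypnyk
\cite{Skr} and by Talalaev \cite{Tal10}.

For the RE algebra of $\gl_n$, Talalaev conjectured \cite{Tal24} and then
proved \cite{Tal26} that $n$ corner quasideterminants commute. They
correspond to the single value $u=0$. The paper \cite{Tal26} asks for a
spectral family in arbitrary rank, for algebraic independence and
maximality, and for a comparison with the $k$-chop method. Here we
construct the spectral family, prove that it is free and maximal, and
compute its limit at $q=1$. We also obtain free commutative families in
all types and maximal ones in all classical types.

From \cite{Tal26} we take the idea of using elements that centralize
nested corner blocks. Our blocks belong to the RE matrices of all
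finite-dimensional modules, and the commuting elements are their
invariants under Levi subalgebras. For a single parabolic subalgebra,
semi-invariants of this kind were studied by Fauquant-Millet and Joseph
\cite{FMJ}. Related highest weight vectors occur in the theory of
quantum symmetric pairs \cite{Kolb}. What is new here is the algebra
generated along a whole chain and the determination of its centralizer.

Maximality has two sources. First, an element commuting with the product
of the corner minors must be a highest weight vector for the adjoint
action. Second, highest weight vectors have leading terms in the quantum
base affine space. There our generators become monomials in one of the
clusters of Berenstein, Fomin and Zelevinsky \cite{BFZ}, and they span a
maximal isotropic sublattice.

\section{The RE algebra and the main theorems}

\subsection*{Type $A$}

Let $n\ge2$, let $V$ have the basis $e_1,\dots,e_n$, and let $P$ be the
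flip of $V\otimes V$. Put
\[
 R_F=q\sum_iE_{ii}\otimes E_{ii}+\sum_{i\ne j}E_{ii}\otimes E_{jj}
 +(q-q^{-1})\sum_{i<j}E_{ij}\otimes E_{ji},\qquad T=PR_F.
\]
The algebra $\A_q(n)$ over $\mathbb Q(q)$ has generators $L=(l_{ij})$ and
relations
\begin{equation}\label{eq:RE}
 TL_2TL_2=L_2TL_2T.
\end{equation}
Conjugation by $P$ turns this into the equation used in \cite{Tal26}.
The algebra is a domain of polynomial growth. Hence it has a skew field
of fractions, also after adjoining central variables $u,v$.

Let $B_k(u)$ be the submatrix of $L-u$ with rows $1,\dots,k$ and columns
$n-k+1,\dots,n$. Consider its quasideterminant \cite{GR} at the lower
left entry,
\[
 I_k(u)=|B_k(u)|_{k,1}.
\]
This is the Schur complement of $B_{k-1}(u)$ in $B_k(u)$. The elements of
\cite{Tal26} are the $I_k(0)$.

On $V^{\otimes k}$, let $T_i$ be $T$ acting in the factors $i,i+1$, and put
$Y_k=L_k$ and $Y_j=T_jY_{j+1}T_j$ for $j<k$. Let $\phi_k$ be the covector
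equal to $(-q^{-1})^{\len(s)}$ on $e_{s(1)}\otimes\dots\otimes e_{s(k)}$
for permutations $s$ of $1,\dots,k$, and to zero on the other basis
tensors. The \emph{spectral corner minors} are $M_0=1$ and
\begin{equation}\label{eq:M}
 M_k(u)=\phi_k\,(Y_1-u)\cdots(Y_k-u)\,(e_{n-k+1}\otimes\dots\otimes e_n).
\end{equation}

\begin{theorem}\label{thm:A}
The coefficients of $M_1(u),\dots,M_n(u)$ generate a commutative
polynomial algebra in $n+\lfloor n^2/4\rfloor$ variables, which is its
own centralizer in $\A_q(n)$. All the $I_k(u)$ are defined, and
\begin{equation}\label{eq:ratio}
 I_k(u)=(-q)^{k-1}q^{-\epsilon_k}M_{k-1}(q^2u)^{-1}M_k(u),
\end{equation}
where $\epsilon_k=1$ if $2k\ge n+2$ and $\epsilon_k=0$ otherwise. In
particular,
\[
 \boxed{[I_i(u),I_j(v)]=0,\qquad 1\le i,j\le n.}
\]
\end{theorem}

\subsection*{Arbitrary type}

Let $\g$ be a simple Lie algebra or $\gl_n$. Denote by $\alpha_i$,
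$i\in\Pi$, the simple roots, by $Q$ and $\Lambda$ the root and weight
lattices, and by $N$ the number of positive roots. Let $\Lambda^+$ be the
monoid generated by the fundamental weights $\varpi_1,\dots,\varpi_\ell$.
For $\gl_n$ we take $\ell=n$ and
$\varpi_i=\varepsilon_1+\dots+\varepsilon_i$, so $\Lambda^+$ consists of
partitions. The invariant form is normalized by $(\alpha,\alpha)=2$ for
short roots, and by $(\varepsilon_i,\varepsilon_j)=\delta_{ij}$ for
$\gl_n$. Write $\lambda^*=-w_0\lambda$, define $i^*$ by
$\alpha_{i^*}=\alpha_i^*$, and put
\[
 m=\dim\{\nu\in\Lambda_{\mathbb Q}:\nu^*=\nu\},\qquad
 d(\g)=\ell+\frac{N+m}{2}.
\]

We work over $\K=\mathbb Q(q^{1/\kappa})$, where $\kappa$ is the least
positive integer with $\kappa(\Lambda,\Lambda)\subset\mathbb Z$. The
algebra $U=U_q(\g)$ has generators $E_i,F_i,K_\mu$ $(\mu\in\Lambda)$,
antipode $S$, and the coproduct of \cite{Jan}:
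\[
 \Delta E_i=E_i\otimes1+K_{\alpha_i}\otimes E_i,\qquad
 \Delta F_i=F_i\otimes K_{-\alpha_i}+1\otimes F_i.
\]
Its universal $R$-matrix is
\begin{equation}\label{eq:R}
 R=q^{(\wt,\wt)}\sum_{\beta\ge0}\Theta_\beta,\qquad
 \Theta_0=1,\quad \Theta_\beta\in U^-_{-\beta}\otimes U^+_\beta.
\end{equation}
Let $V(\lambda)$ be the simple module with highest weight vector
$v_\lambda$. Its extremal vectors are defined by
$v_{s_iw\lambda}=F_i^{(c)}v_{w\lambda}$ for $s_iw>w$, where
$c=\langle w\lambda,\alpha_i^\vee\rangle$. Let $f_\lambda$ be the highest
weight vector of $V(\lambda)^*$ with $f_\lambda(v_{w_0\lambda})=1$. It has
weight $\lambda^*$.

We recall the standard description of the RE algebra of $\g$; see
\cite[\S10.3]{KS} and \cite[\S2]{JW}. It is the $U$-module algebra
\[
 \A=\bigoplus_{\lambda\in\Lambda^+}\A_\lambda,\qquad
 \A_\lambda=V(\lambda)^*\otimes V(\lambda).
\]
For each finite direct sum $V$ of the $V(\lambda)$ there is a matrix
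$L_V\in\End(V)\otimes\A$, natural in $V$, with
$f(L_{V(\lambda)}v)=f\otimes v$. The product is determined by
\begin{equation}\label{eq:fusion}
 L_{V\otimes W}=R^{-1}L_1RL_2=L_2R_{21}L_1R_{21}^{-1},
 \qquad L_1=L_V\otimes1,\quad L_2=1\otimes L_W.
\end{equation}
The second expression follows from the first by naturality with respect
to $PR_{21}^{-1}$. For $\gl_n$, give $e_i$ the weight
$\varepsilon_{n+1-i}$. Then $V=V(\varpi_1)$, the matrix $R$ acts on
$V\otimes V$ as $R_F$, and $\A=\A_q(n)$ with $L=L_V$.

Let $\A^+$ be the subalgebra annihilated by all the $E_i$. It contains the
\emph{corner minors} $D_i=f_{\varpi_i}\otimes v_{\varpi_i}$. Put
$D=D_1\cdots D_\ell$.

For $J\subset\Pi$, let $U_J$ be generated by $E_i,F_i,K_{\pm\alpha_i}$
with $i\in J$. Let $Q_J$ be the corresponding root lattice and $w_J$ the
longest element. Suppose that $J^*=J$, and let $\theta_J$ be the
permutation of $J$ induced by $w_0w_J$. The simple $U_J$-modules
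$U_Jf_\lambda$ and $U_Jv_\lambda$ are dual to each other exactly when
\begin{equation}\label{eq:nu}
 \nu=\lambda^*+w_J\lambda\quad\text{is orthogonal to }Q_J.
\end{equation}
Equivalently, $\langle\lambda,\alpha_i^\vee\rangle$ is constant on each
$\theta_J$-orbit in $J$. In this case their tensor product contains a
unique $U_J$-invariant of the form
\begin{equation}\label{eq:z}
 z_{J,\lambda}=f_\lambda\otimes v_{w_J\lambda}
 +(\text{terms whose first factor has lower weight}).
\end{equation}
It has weight $\nu$. It lies in $\A^+$, because the $E_j$ with $j\notin J$
annihilate both factors. One may view it as a twisted quantum trace of a
corner block of $L_{V(\lambda)}$.

Call a chain $\varnothing=J_0\subset J_1\subset\dots\subset J_p\subset\Pi$
\emph{admissible} if $J_s^*=J_s$ and no connected component of $J_s$ lies
in $J_{s-1}$, for $1\le s\le p$. Its \emph{generators} are
\begin{equation}\label{eq:gens}
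 D_1,\dots,D_\ell\quad\text{and}\quad z_{J_s,\varpi_O},\qquad
 \varpi_O=\sum_{i\in O}\varpi_i,
\end{equation}
where $1\le s\le p$ and $O$ runs over the $\theta_{J_s}$-orbits in $J_s$.
Let $\T\subset\A$ be the algebra they generate. In Bourbaki's numbering,
the nonempty members of the \emph{standard chain} are
\begin{center}
\begin{tabular}{lll}
$\gl_n,\ \mathfrak{sl}_n$: & $J^{(r)}=\{r+1,\dots,n-r-1\}$, & $0\le r\le (n-2)/2$;\\
$B_n,\ C_n$: & $\{n-r+1,\dots,n\}$, & $1\le r\le n$;\\
$D_n$: & $\{n-r+1,\dots,n\}$, & $2\le r\le n$.
\end{tabular}
\end{center}

\begin{theorem}\label{thm:all}
Let $\g$ be simple or $\gl_n$, and fix an admissible chain.
\begin{enumerate}
\item[(i)] The generators \eqref{eq:gens} commute and are algebraically
independent.
\item[(ii)] The centralizer of $D$ in $\A$ is $\A^+$. A commutative
subalgebra of $\A$ containing $D$ has at most $d(\g)$ algebraically
independent elements.
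\item[(iii)] If the chain has $d(\g)$ generators, then $\T$ is its own
centralizer in $\A$. This holds for the standard chain in every classical
type. The number of generators is $n+\lfloor n^2/4\rfloor$ for $\gl_n$,
one less for $\mathfrak{sl}_n$, $n(n+3)/2$ for $B_n$ and $C_n$, and
$n+\lfloor n^2/2\rfloor$ for $D_n$.
\end{enumerate}
\end{theorem}

\section{Exchange relations for highest weight vectors}

The following lemma takes the place of the triangular covariance used in
\cite{Tal26}.

\begin{lemma}[Exchange relations]\label{lem:exch}
Let $x=\tau(L_V)\in\A^+$ have weight $\nu$, where $\tau\in\End(V)^*$. Then
\begin{equation}\label{eq:F1}
 (\tau\otimes\id)(L_{V\otimes W})=L_WK_{-\nu}\,x.
\end{equation}
If moreover $F_ix=0$ for all $i\in J$, then for weight vectors
$g\in U_Jf_\mu$ and $v\in V(\mu)$,
\begin{equation}\label{eq:F2}
 x\,(g\otimes v)=q^{(\nu,\,\wt g-\wt v)}\,(g\otimes v)\,x.
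\end{equation}
\end{lemma}
\begin{proof}
An element $a\in U$ acts by
$a\cdot\tau(L_V)=\sum\tau\bigl(S(a_{(1)})L_Va_{(2)}\bigr)$. Write
$R=\sum r\otimes r'$. The identities $(\Delta\otimes\id)R=R_{13}R_{23}$
and $(S\otimes\id)R=R^{-1}$ give
\begin{equation}\label{eq:adR}
 (\tau\otimes\id)(R^{-1}L_1R)=\sum(r\cdot x)\,r'.
\end{equation}
The same formula holds for the universal $R$-matrix $R_{21}^{-1}$. Its
terms with $\beta\ne0$ have first leg of positive weight and annihilate
$x$. Therefore $(\tau\otimes\id)(R_{21}L_1R_{21}^{-1})=K_{-\nu}x$, and the
last expression in \eqref{eq:fusion} yields \eqref{eq:F1}.

Now take $W=V(\mu)$ and compose \eqref{eq:adR} with $g$. If
$\beta\notin Q_J$, then $g\circ U^+_\beta=0$, since $\wt g+\beta$ is not a
weight of $W^*$. If $0\ne\beta\in Q_J$, then $U^-_{-\beta}x=0$. Only the
term $x\,g\circ K_\nu$ remains. Comparing the two expressions in
\eqref{eq:fusion} gives $x\,g(K_\nu L_Wv)=g(L_WK_{-\nu}v)\,x$, which is
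\eqref{eq:F2}.
\end{proof}

\section{Leading terms}\label{sec:lt}

Let $\F=\bigoplus_{\lambda\in\Lambda^+}V(\lambda)$ be the quantum base
affine space. Its product is given by the $U$-linear projections
$V(\lambda)\otimes V(\mu)\to V(\lambda+\mu)$ with
$v_\lambda v_\mu=v_{\lambda+\mu}$. A vector in $V(\lambda)$ of weight
$\gamma$ has \emph{degree} $\lambda$ and \emph{bidegree}
$(\lambda,\gamma)$.

Suppose that weight vectors $b,b'$ are annihilated by $E_i$, and put
$c=\langle\wt b,\alpha_i^\vee\rangle$,
$c'=\langle\wt b',\alpha_i^\vee\rangle$. The coproduct formula gives
\begin{equation}\label{eq:div}
 F_i^{(c+c')}(b\otimes b')=F_i^{(c)}b\otimes F_i^{(c')}b'.
\end{equation}
In particular, $v_{w\lambda}v_{w\mu}=v_{w(\lambda+\mu)}$ for all $w$.

For $b$ of bidegree $(\lambda,\gamma)$ and $b'$ of bidegree $(\mu,\delta)$,
define
\begin{equation}\label{eq:star}
 b'\star b=q^{(\gamma-w_0\lambda,\,\delta)}\,bb'.
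\end{equation}
This product is associative, since the exponent is bilinear in the
bidegrees.

Let $\mathbb A\subset\K$ be the local ring at $q^{1/\kappa}=1$. The
standard lattices in the $V(\lambda)$ form a subring $\F_{\mathbb A}$ for
both products. Its complexified specialization $\overline\F$ is the
coordinate ring of the classical base affine space of the simply
connected group. For $\gl_n$ it is the ring for $\mathfrak{sl}_n$ with one
more polynomial variable, of degree $\varpi_n$. The ring $\overline\F$ is
factorial and is generated in the fundamental degrees. In particular,
$(\F,\star)$ is a domain. We equip $\overline\F$ with the Poisson bracket
induced by $(b\star b'-b'\star b)/(q-1)$.

For a $\Lambda^+$-graded subspace $C\subset\F$, let $\overline C$ be the
complex span of the image of $C\cap\F_{\mathbb A}$. Since $\mathbb A$ is a
discrete valuation ring,
\begin{equation}\label{eq:dim}
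 \dim_{\mathbb C}\overline C_\lambda=\dim_\K C_\lambda .
\end{equation}

Put $\varrho=\varpi_1+\dots+\varpi_\ell$ and $|\lambda|=(\lambda,\varrho)$.
Order $\Lambda^+$ by $|\lambda|$, breaking ties lexicographically. This is
a well-ordering compatible with addition. By \eqref{eq:fusion},
$\A_\lambda\A_\mu$ lies in the sum of $\A_{\lambda+\mu}$ and lower
components. For $0\ne x\in\A^+$ with top component
$x_\lambda\in\A_\lambda$, define $\lt x\in V(\lambda)$ by
\[
 x_\lambda=f_\lambda\otimes\lt x
 +(\text{terms whose first factor has lower weight}).
\]
In a highest weight vector of a tensor product, first factors of maximal
weight are annihilated by all the $E_i$. Hence $\lt x\ne0$, and $\lt x$
determines $x_\lambda$.

\begin{lemma}[Multiplicativity]\label{lem:lt}
For nonzero $x,y\in\A^+$ we have $yx\ne0$ and $\lt(yx)=\lt y\star\lt x$.
\end{lemma}
\begin{proof}
Since $(\F,\star)$ is a domain, it suffices by bilinearity to compute the
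$\A_{\lambda+\mu}$-component of $yx$ for weight vectors $x\in\A_\lambda$,
$y\in\A_\mu$. Write $x=\tr(HL_{V(\lambda)})$ and $y=\tr(H'L_{V(\mu)})$
with numerical matrices $H,H'$. Then $\lt x=Hv_{w_0\lambda}$ and
$\lt y=H'v_{w_0\mu}$. If these vectors have weights $\gamma$ and $\delta$,
then $x$ has weight $\nu=\gamma-w_0\lambda$. By \eqref{eq:F1},
\[
 yx=\tr\bigl((H\otimes K_\nu H')\,L_{V(\lambda)\otimes V(\mu)}\bigr).
\]
The component in $\A_{\lambda+\mu}$ corresponds to the compression of
$H\otimes K_\nu H'$ to the summand $V(\lambda+\mu)$. The lowest weight
vector of this summand is $v_{w_0\lambda}\otimes v_{w_0\mu}$. The
compression sends it to $q^{(\nu,\delta)}(\lt x)(\lt y)$, as required.
\end{proof}

\begin{lemma}[The centralizer of $D$]\label{lem:D}
An element of $\A$ commutes with $D$ if and only if it lies in $\A^+$.
\end{lemma}
\begin{proof}
Let $y\in\A^+$ have weight $\nu$; necessarily $\nu\in Q$. Formula
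\eqref{eq:F2} with $J=\varnothing$ gives
$yD=q^{(\nu,\varrho^*-\varrho)}Dy$. Since $\varrho^*-\varrho$ is orthogonal
to $Q$, we get $yD=Dy$.

Conversely, let $x\ne0$ commute with $D$. We may assume that $x$ is a
weight vector. The element $D\in\A^+$ has weight $\varrho+\varrho^*=2\rho$,
the sum of the positive roots. Hence, for any $x'\in\A$,
\[
 E_i(x'D)=(E_ix')D,\qquad E_i(Dx')=q^{(\alpha_i,2\rho)}D(E_ix').
\]
Choose $y=E_{i_1}\cdots E_{i_r}x\ne0$ with $r$ maximal. Then $y\in\A^+$ and
$yD=q^cDy$, where $c=(\alpha_{i_1}+\dots+\alpha_{i_r},2\rho)$. But $yD=Dy$
by the first part, and $Dy\ne0$ by Lemma~\ref{lem:lt}. Thus $c=0$, which
forces $r=0$.
\end{proof}

\section{Cluster coordinates}\label{sec:cluster}

Fix a reduced word $w_0=s_{i_1}\cdots s_{i_N}$. Put
$w_{[k]}=s_{i_1}\cdots s_{i_k}$, with $w_{[0]}=1$. Let $\Ch$ be the set of
the $N+\ell$ \emph{chamber weights}
\[
 \varpi_1,\dots,\varpi_\ell,\qquad w_{[k]}\varpi_{i_k}\quad(1\le k\le N).
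\]
Every $w_{[k]}\varpi_i$ belongs to $\Ch$. For $\gamma\in\Ch$, let
$X_\gamma\in\overline\F$ be the specialization of $v_\gamma$. These are the
generalized minors of the initial cluster on the double Bruhat cell
$G^{w_0,e}$, an open subset of the base affine space. By
\cite[Lemma~2.12]{BFZ}, they map an open subset of that cell
isomorphically onto a torus. Thus they are algebraically independent and
\begin{equation}\label{eq:Laurent}
 \overline\F\subset\mathbb C[X_\gamma^{\pm1}:\gamma\in\Ch].
\end{equation}
Each $X_\gamma$ has a fundamental degree, so the $X_\gamma$ are pairwise
non-associate primes of $\overline\F$. For $a\in\mathbb Z^\Ch$ write
$X^a=\prod X_\gamma^{a_\gamma}$. We extend the bidegree linearly to
$\mathbb Q^\Ch$.

The next lemma is a twisted form of the quasi-commutation of quantum
minors \cite[\S10]{BZ}.

\begin{lemma}\label{lem:Omega}
We have $\{X^a,X^{a'}\}=\Omega(a,a')X^{a+a'}$ for a skew form $\Omega$ on
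$\mathbb Q^\Ch$. For $\gamma=w_{[k]}\varpi_i$ and $\delta=w_{[k']}\varpi_j$
with $k\le k'$,
\begin{equation}\label{eq:Omega}
 \Omega(\gamma,\delta)=(\gamma+w_0\varpi_i,\ \delta-w_0\varpi_j).
\end{equation}
\end{lemma}
\begin{proof}
Put $\lambda=\varpi_i$ and $\mu=\varpi_j$. Composing the product
$V(\lambda)\otimes V(\mu)\to V(\lambda+\mu)$ with the braiding $PR$ gives
$q^{(\lambda,\mu)}$ times the product on $V(\mu)\otimes V(\lambda)$, as one
sees on highest weight vectors. By \eqref{eq:R},
$R(b\otimes v_\lambda)=q^{(\wt b,\lambda)}b\otimes v_\lambda$. Hence
$v_\lambda b=q^{(\lambda,\mu)-(\lambda,\wt b)}bv_\lambda$ for weight vectors
$b\in V(\mu)$.

Take $b=v_{w'\mu}$ with $w'=s_{i_{k+1}}\cdots s_{i_{k'}}$, and apply
\eqref{eq:div} successively for $i_k,\dots,i_1$. This gives
$v_\gamma v_\delta=q^{(\lambda,\mu)-(\gamma,\delta)}v_\delta v_\gamma$. By
\eqref{eq:star}, $v_\gamma\star v_\delta=q^c\,v_\delta\star v_\gamma$ with
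\[
 c=(\delta-w_0\mu,\gamma)-(\gamma-w_0\lambda,\delta)
 -(\lambda,\mu)+(\gamma,\delta)=(\gamma+w_0\lambda,\delta-w_0\mu).
 \qedhere
\]
\end{proof}

\begin{lemma}[The kernel]\label{lem:ker}
The bidegree map is injective on $\ker\Omega$, and
$\dim\ker\Omega\le\ell+m$. Consequently, an isotropic subspace has
dimension at most $d(\g)$. An isotropic subspace of dimension $d(\g)$
equals its orthogonal complement.
\end{lemma}
\begin{proof}
Let $a\in\ker\Omega$ have bidegree $(\lambda,\gamma)$, and put
$\nu=\gamma-w_0\lambda$. Let $(\lambda_k,\gamma_k)$ be the bidegree of the
part of $a$ supported on the $\varpi_i$ and on the $w_{[j]}\varpi_{i_j}$
with $j\le k$. For every fundamental weight $\mu$, formula
\eqref{eq:Omega} gives
\begin{align*}
 0=\Omega(a,w_{[k]}\mu)
 &=(\gamma_k+w_0\lambda_k,\,w_{[k]}\mu-w_0\mu)
 -\bigl(w_{[k]}\mu+w_0\mu,\,\gamma-\gamma_k-w_0(\lambda-\lambda_k)\bigr)\\
 &=(w_{[k]}\mu,\,2\gamma_k-\nu)-(w_0\mu,\,\nu+2w_0\lambda_k).
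\end{align*}
Thus $w_{[k]}^{-1}(2\gamma_k-\nu)=w_0\nu+2\lambda_k$. Since
$\gamma_0=\lambda_0$, the case $k=0$ gives $\nu^*=\nu$. Therefore
\[
 2\gamma_k-\nu=w_{[k]}(2\lambda_k-\nu),\qquad 0\le k\le N.
\]
Now $\gamma_k-\gamma_{k-1}=w_{[k]}(\lambda_k-\lambda_{k-1})$. Comparing the
equations for $k$ and $k-1$ shows that $s_{i_k}$ fixes
$2\lambda_{k-1}-\nu$.

Suppose that $\nu=0$. Then
$\langle\lambda_{k-1},\alpha_{i_k}^\vee\rangle=0$ for all $k$. This says
that if we list the coordinates of $a$ at the chamber weights of a given
degree $\varpi_i$ in their natural order, all proper initial sums vanish.
If also $\lambda=0$, the full sums vanish as well, so $a=0$. Hence
$a\mapsto(\lambda,\nu)$ embeds $\ker\Omega$ in a space of dimension
$\ell+m$.

Finally, an isotropic subspace $\Gamma$ satisfies
\[
 \dim\Gamma\le\dim\Gamma^\perp\le N+\ell-\dim\Gamma+\dim\ker\Omega
 \le2d(\g)-\dim\Gamma .
\]
This proves the last two assertions.
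\end{proof}

\begin{lemma}[Poisson centralizers]\label{lem:Poisson}
Let $\Gamma_1,\dots,\Gamma_d$ be disjoint nonempty subsets of $\Ch$, with
$d=d(\g)$. Suppose that the monomials
$Z_s=\prod_{\gamma\in\Gamma_s}X_\gamma$ Poisson commute. Then their Poisson
centralizer in $\overline\F$ is $\mathbb C[Z_1,\dots,Z_d]$.
\end{lemma}
\begin{proof}
The centralizer is bigraded. Let $y=\sum c_aX^a$ be a bihomogeneous element
of it, expanded according to \eqref{eq:Laurent}. Each exponent $a$ that
occurs is orthogonal to the exponents of all the $Z_s$. By
Lemma~\ref{lem:ker}, it lies in their span. As the $\Gamma_s$ are disjoint,
$X^a$ is a Laurent monomial in the $Z_s$. It remains to show that
$a_\gamma\ge0$ for each $\gamma\in\Gamma_s$.

Fix $a$ and $\gamma$, and let $a'\ne a$ be another exponent of $y$. The
vector $a-a'$ has bidegree zero, so it is not in $\ker\Omega$. Hence
$\Omega(\delta,a-a')\ne0$ for some $\delta\in\Ch$. We can choose
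$\delta\ne\gamma$, because $\sum_{\delta\in\Gamma_s}\Omega(\delta,a-a')=0$.
The element
\[
 \{X_\delta,y\}-\Omega(\delta,a')X_\delta\,y
 =X_\delta\sum_{a''}c_{a''}\,\Omega(\delta,a''-a')X^{a''}
\]
lies in $\overline\F$. In this sum the term $a'$ has disappeared and the
term $a$ has not.

Multiplication by $X_\delta$ does not change differences of exponents, so
we may repeat the step until one term is left. We obtain
$X^{a+b}\in\overline\F$ for some $b$ with $b_\gamma=0$. Unique
factorization in $\overline\F$ gives $a_\gamma\ge0$.
\end{proof}

\section{Nested corner blocks and proof of Theorem~\ref{thm:all}}

For $J\subset\Pi$, consider the span of the entries of all corner blocks
of type $J$:
\[
 \mathcal B_J=\bigoplus_{\mu\in\Lambda^+}U_Jf_\mu\otimes U_Jv_\mu\subset\A.
\]
These spaces increase with $J$, and $\mathcal B_\Pi=\A$.

\begin{lemma}[Centralizers of corner blocks]\label{lem:blocks}
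If $J^*=J$ and \eqref{eq:nu} holds, then $z_{J,\lambda}$ commutes with
every element of $\mathcal B_J$.
\end{lemma}
\begin{proof}
The weight $\nu$ of $z_{J,\lambda}$ is orthogonal to $Q_J$ and congruent to
$\lambda+\lambda^*$ modulo $Q_J$. Since $J^*=J$, the same is true of
$\nu^*$. Hence $\nu^*=\nu$. For $g\in U_Jf_\mu$ and $v\in U_Jv_\mu$, the
exponent in \eqref{eq:F2} is therefore
$(\nu,\mu^*-\mu)=(\nu^*-\nu,\mu)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
(i) We have $D_i=z_{\varnothing,\varpi_i}$, and
$z_{J_s,\lambda}\in\mathcal B_{J_t}$ for $s\le t$. So the generators commute
by Lemma~\ref{lem:blocks}.

Choose the reduced word of $w_0$ so that each $w_{J_s}$ is one of the
$w_{[k]}$. This is possible because
$\len w_{J_s}=\len w_{J_{s-1}}+\len(w_{J_{s-1}}w_{J_s})$. By \eqref{eq:z},
the leading terms of the generators specialize to
\begin{equation}\label{eq:monomials}
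 X_{\varpi_i}\qquad\text{and}\qquad\prod_{i\in O}X_{w_{J_s}\varpi_i}.
\end{equation}
For $i\in J_s$, the simple roots occurring in $\varpi_i-w_{J_s}\varpi_i$
form the component of $J_s$ containing $i$. By admissibility these
components increase strictly with $s$. So the monomials
\eqref{eq:monomials} involve disjoint sets of variables. By
Lemma~\ref{lem:lt}, distinct monomials in the generators then have linearly
independent leading terms. This proves algebraic independence.

(ii) The first assertion is Lemma~\ref{lem:D}. It shows that a commutative
subalgebra $\mathcal C$ containing $D$ lies in $\A^+$. Let $C\subset\F$ be
the span of its leading terms. Then $C$ is $\star$-commutative, so
$\overline C$ is Poisson commutative. By \eqref{eq:dim},
\[
 h(t):=\dim\Bigl(\mathcal C\cap\bigoplus_{|\lambda|\le t}\A_\lambda\Bigr)
 =\dim\bigoplus_{|\lambda|\le t}\overline C_\lambda .
\]
Order $\mathbb Z^\Ch$ lexicographically. Then $h(t)$ is the number of
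leading exponents of the elements of the last space. These exponents have
norm $O(t)$, since $\overline\F$ is generated in the fundamental degrees.

If $y,y'\in\overline C$ have leading exponents $a,a'$, the coefficient of
$X^{a+a'}$ in $\{y,y'\}$ is a nonzero multiple of $\Omega(a,a')$. So all
leading exponents lie in one isotropic subspace, and Lemma~\ref{lem:ker}
gives $h(t)=O(t^{d(\g)})$. On the other hand, $r$ algebraically independent
elements force $h(t)\ge ct^r$ for some $c>0$ and all large $t$. Hence
$r\le d(\g)$.

(iii) Suppose that there are $d(\g)$ generators. Let $C$ now be the
$\star$-centralizer of their leading terms in $\F$. It is graded and
contains these leading terms. In particular, the monomials
\eqref{eq:monomials} Poisson commute. By Lemma~\ref{lem:Poisson},
$\overline C$ lies in the algebra they generate. By \eqref{eq:dim},
$\dim C_\lambda$ is at most the number of monomials of degree $\lambda$ in
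the generators. The leading terms of those monomials lie in $C_\lambda$ and
are independent, so they form a basis of $C_\lambda$.

Let $x\ne0$ commute with $\T$. Then $x\in\A^+$ by Lemma~\ref{lem:D}, and
$\lt x\in C$ by Lemma~\ref{lem:lt}. Thus we can cancel the top component of
$x$ by subtracting an element of $\T$. Induction on the degree gives
$x\in\T$.

It remains to check that the standard chain has $(N+m)/2$ orbits in total.
In type $A_{n-1}$ every $\theta_J$ is trivial and $m=\lfloor n/2\rfloor$.
The number of orbits is
\[
 (n-1)+(n-3)+\dots=\lfloor n^2/4\rfloor
 =\tfrac12\bigl(\tbinom n2+\lfloor n/2\rfloor\bigr).
\]
In types $B_n$ and $C_n$ every $\theta_J$ is trivial, $N=n^2$ and $m=n$.
There are $1+\dots+n=(n^2+n)/2$ orbits.

In type $D_n$ we have $N=n(n-1)$ and $m=2\lfloor n/2\rfloor$. On the member
with $r$ nodes, $\theta_J$ is trivial if $r\equiv n\pmod2$. Otherwise it
exchanges the nodes $n-1$ and $n$. The number of orbits is
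\[
 \sum_{r=2}^nr-\Bigl\lfloor\frac{n-1}2\Bigr\rfloor
 =\lfloor n^2/2\rfloor=\frac{N+m}2 .\qedhere
\]
\end{proof}

Maximality passes to localizations. Let $\Sigma\subset\T$ be an Ore set of
non-zero-divisors in $\A$. For $\sigma\in\Sigma$, the element
$\sigma^{-1}x$ commutes with $\T$ exactly when $x$ does. So in case (iii),
$\Sigma^{-1}\T$ is maximal commutative in $\Sigma^{-1}\A$.

\section{Spectral minors and proof of Theorem~\ref{thm:A}}

Let $\g=\gl_n$, fix $k$, and write $\phi=\phi_k$. The $T_i$ satisfy the
braid relations and $(T_i-q)(T_i+q^{-1})=0$. Together with \eqref{eq:RE},
this makes the $Y_j$ Jucys--Murphy elements of an affine Hecke algebra; see
\cite{Isaev}. We use their standard properties:
\begin{itemize}
\item the $Y_j$ commute with each other;
\item $T_i$ commutes with $Y_j$ for $j\ne i,i+1$;
\item $T_i$ commutes with every symmetric polynomial in $Y_1,\dots,Y_k$.
\end{itemize}

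Call a covector $\psi$ with values in $\A[u]$ \emph{antisymmetric} if
$\psi T_i=-q^{-1}\psi$ for all $i$. For $a<b$ we have
$T(e_a\otimes e_b)=e_b\otimes e_a$, and
$T(e_a\otimes e_a)=q\,e_a\otimes e_a$. Hence an antisymmetric covector is
multiplied by $-q^{-1}$ when two adjacent increasing indices are exchanged,
and it vanishes on basis tensors with a repeated index. The covector $\phi$
is antisymmetric, and so is its product with any symmetric polynomial in the
$Y_j$.

Put $\widehat L_k=L_k$ and, for $j<k$,
\[
 \widehat L_j=T_j^{-1}\cdots T_{k-1}^{-1}L_kT_{k-1}\cdots T_j,\qquad
 \widetilde Y_j=T_j\cdots T_{k-2}T_{k-1}^{-1}L_kT_{k-1}\cdots T_j .
\]
If $\psi$ is $\phi$ times a polynomial in $Y_1,\dots,Y_{j-1}$, then
$\psi T_i=-q^{-1}\psi$ for $i\ge j$. Therefore
\begin{equation}\label{eq:replace}
 \psi Y_j=q^{-2(k-j)}\psi\widehat L_j=q^{-2}\psi\widetilde Y_j .
\end{equation}

\begin{lemma}[Coefficients of the spectral minors]\label{lem:coeff}
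Let $r=\min(k,n-k)$. There are nonzero $c_{kj}\in\mathbb Q(q)$ such that
\[
 M_k(u)=\sum_{j=r}^kc_{kj}\,z_{J^{(r)},\varpi_j}\,u^{k-j}.
\]
Here $\varpi_0=0$, and $J^{(r)}=\varnothing$ if $n-2r\le1$. For
$j\notin J^{(r)}$ we have $z_{J^{(r)},\varpi_j}=D_j$, where $D_0=1$.
\end{lemma}
\begin{proof}
Let $\omega$ be the image of $e_{n-k+1}\otimes\dots\otimes e_n$ under the
Hecke antisymmetrizer. Then $T_i\omega=-q^{-1}\omega$, and $\omega$ is a
highest weight vector of weight $\varpi_k$. Likewise $\phi$ is a highest
weight vector of weight $\varpi_k^*$ in $(V^{\otimes k})^*$. By
antisymmetry, the coefficient of $(-u)^{k-j}$ in $M_k(u)$ is
\[
 \sum_{|H|=j}\phi\,Y_H\,\omega,\qquad Y_H=\prod_{i\in H}Y_i,\quad
 H\subset\{1,\dots,k\}.
\]
Suppose that $i\in H$ and $i+1\notin H$, with $i<k$. Then
$Y_H=T_iY_{H'}T_i$, where $H'$ is obtained by replacing $i$ with $i+1$. So
$\phi Y_H\omega=q^{-2}\phi Y_{H'}\omega$. The coefficient is therefore a
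nonzero multiple of $\phi\,Y_{k-j+1}\cdots Y_k\,\omega$.

By \eqref{eq:fusion} and induction,
$\widehat L_{k-j+1}\cdots\widehat L_k=1\otimes L_{V^{\otimes j}}$. Using
\eqref{eq:replace}, we see that the coefficient is a nonzero multiple of
\[
 x_j=\phi\,(1\otimes L_{V^{\otimes j}})\,\omega .
\]
Since $\omega\in V^{\otimes(k-j)}\otimes V(\varpi_j)$, we have
$x_j\in\A_{\varpi_j}$. It is obtained from $\phi\otimes\omega$ by contracting
the first $k-j$ factors, and this contraction is $U$-linear. So $x_j$ lies in
$\A^+$ and has weight $\varpi_k+\varpi_k^*=\varpi_r+\varpi_r^*$.

If $x_j\ne0$, its leading term has weight
$\varpi_r+\varpi_r^*+w_0\varpi_j$. For $j<r$ this is not a weight of
$V(\varpi_j)$, since it has a negative coordinate. So $x_j=0$ in that case.
For $r\le j\le k$ it equals
\[
 \varpi_r+\varepsilon_{n-j+1}+\dots+\varepsilon_{n-r}=w_{J^{(r)}}\varpi_j .
\]
This weight has multiplicity one, and an element of $\A^+\cap\A_{\varpi_j}$
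is determined by its leading term. Hence $x_j$ is proportional to
$z_{J^{(r)},\varpi_j}$.

To see that $x_j\ne0$, specialize the functional
$X\mapsto\phi(1\otimes X)\omega$ at $q=1$. Its value on the $j$th exterior
power of a numerical matrix $g$ is a nonzero multiple of the coefficient of
$u^{k-j}$ in the $k\times k$ northeastern minor of $g-u$. That block contains
$k-r$ diagonal entries. So this coefficient is a nonzero polynomial in $g$
for $r\le j\le k$.
\end{proof}

\begin{lemma}[Cramer's rule]\label{lem:Cramer}
There is a row $\xi=(\xi_1,\dots,\xi_k)$ over $\A[u]$ with
\[
 \xi\,B_k(u)=\bigl((-q^{-1})^{k-1}M_k(u),0,\dots,0\bigr),\qquad
 \xi_k=q^{\epsilon_k-2(k-1)}M_{k-1}(q^2u).
\]
\end{lemma}
\begin{proof}
Put $\mathbf e=e_{n-k+2}\otimes\dots\otimes e_n$ and, for $1\le a\le n$,
\[
 \xi_a=\phi\,(Y_1-u)\cdots(Y_{k-1}-u)\,(\mathbf e\otimes e_a).
\]
The covector $\phi\prod_{j\le k}(Y_j-u)$ is antisymmetric, and $Y_k=L_k$.
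Evaluating it on $\mathbf e\otimes e_b$ with $b\ge n-k+1$ gives
\begin{equation}\label{eq:row}
 \sum_{a=1}^n\xi_a(l_{ab}-u\delta_{ab})
 =\delta_{b,n-k+1}(-q^{-1})^{k-1}M_k(u).
\end{equation}

Let $Y'_1,\dots,Y'_{k-1}$ be the Jucys--Murphy elements of the first $k-1$
factors, so that $Y'_{k-1}=L_{k-1}$. Put
$\mathbf R=R_{1k}R_{2k}\cdots R_{k-1,k}$. This operator commutes with
$T_1,\dots,T_{k-2}$, and
$\mathbf R^{-1}L_{k-1}\mathbf R=T_{k-1}^{-1}L_kT_{k-1}$. Hence
$\widetilde Y_j=\mathbf R^{-1}Y'_j\mathbf R$. By \eqref{eq:replace},
\[
 \xi_a=\phi\,\mathbf R^{-1}\prod_{j<k}(q^{-2}Y'_j-u)\;
 \mathbf R\,(\mathbf e\otimes e_a).
\]
The operators $\mathbf R^{\pm1}$ never decrease the index of the last factor.
Their diagonal parts multiply a basis tensor by $q^{\pm c}$, where $c$ counts
the occurrences of the last index among the other indices.

The covector $\phi$ vanishes when the last index exceeds $k$, so $\xi_a=0$
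for $a>k$. For $a=k$, only the diagonal parts contribute. That of
$\mathbf R$ gives $q^{\epsilon_k}$. That of $\mathbf R^{-1}$ gives $1$,
because $\phi(\,\cdot\otimes e_k)=\phi_{k-1}$ involves only the indices
$1,\dots,k-1$. This yields the formula for $\xi_k$, and \eqref{eq:row}
becomes the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:coeff}, the nonconstant coefficients of the $M_k(u)$ are,
up to nonzero scalars, exactly the generators of the standard chain. The
first assertion therefore follows from Theorem~\ref{thm:all}.

Assume inductively that $B_{k-1}(u)$ is invertible, so that $I_k(u)$ is
defined. Use the last $k-1$ equations of Lemma~\ref{lem:Cramer} to eliminate
$\xi_1,\dots,\xi_{k-1}$ from the first one. The result is
\[
 \xi_kI_k(u)=(-q^{-1})^{k-1}M_k(u),
\]
which is \eqref{eq:ratio}. The Schur complement $I_k(u)$ is nonzero, so
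$B_k(u)$ is invertible and the induction continues. Finally, all $I_k(u)$ and
$I_k(v)$ lie in the fraction field of the commutative ring $\T[u,v]$.
\end{proof}

Since $M_k(0)$ is a nonzero multiple of $D_k$, the argument also applies at
$u=0$. It shows that $I_k(0)$ is proportional to $D_{k-1}^{-1}D_k$. This
recovers the theorem of \cite{Tal26} and proves that its $n$ elements are
algebraically independent. Moreover, \eqref{eq:ratio} shows that
$\prod_kI_k(q^{2(n-k)}u)$ is a scalar multiple of $M_n(u)$, which is central
by Lemma~\ref{lem:blocks}.

\section{Relation to the $k$-chop construction}

Put $\hbar=q-q^{-1}$, $L=1-\hbar\,\mathsf E$ and $u=1-\hbar t$. Since
$T^2=1+\hbar T$, equation \eqref{eq:RE} becomes
\[
 T\mathsf E_2T\mathsf E_2-\mathsf E_2T\mathsf E_2T=T\mathsf E_2-\mathsf E_2T.
\]
At $q=1$ these are the relations of $U(\gl_n)$. The matrix
$(u-Y_j)/\hbar$ has coefficients regular at $q=1$ in terms of $\mathsf E$,
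and it specializes to $\mathsf E_j-t-\sum_{i>j}P_{ji}$. In \eqref{eq:M}, the
covector to the left of the $j$th factor is antisymmetric in the positions
$j,\dots,k$. So each $P_{ji}$ may be replaced by $-1$, and we obtain
\[
 (-\hbar)^{-k}M_k(1-\hbar t)\Big|_{q=1}
 =\sum_{s}\operatorname{sgn}(s)\prod_{j=1}^k
 (\mathsf E-t+k-j)_{s(j),\,n-k+j}.
\]
The sum runs over permutations of $1,\dots,k$, and the factors are ordered by
increasing $j$.

These are the corner Capelli minors of $U(\gl_n)$. Their symbols are the chop
polynomials of \cite{DLNT}, whose quantization in $U(\gl_n)$ is the subject of
\cite{Skr,Tal10}. Thus Theorem~\ref{thm:A} gives a $q$-deformation of the
whole spectral family.

Maximality is lost in this limit. The Capelli corner minors commute with the
upper nilpotent subalgebra of $\gl_n$, which is not abelian for $n\ge3$. For
generic $q$, such additional commuting elements are excluded by
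Lemma~\ref{lem:D}.

\section{Conclusion and open problems}

The corner quasideterminants belong to a free commutative family with a
spectral parameter. In the classical types the family cannot be enlarged
inside the RE algebra, and no commutative subalgebra containing the corner
minors has larger transcendence degree. Maximality here is with respect to
inclusion in $\A$ and its localizations at subsets of $\T$. We make no such
claim in the full skew field.

The following questions remain open.
\begin{enumerate}
\item \emph{Exceptional types.} Parts (i) and (ii) of Theorem~\ref{thm:all}
hold for them. However, admissible chains have fewer than $d(\g)$ generators,
so part (iii) does not apply. Can these families be completed to ones of
transcendence degree $d(\g)$?
\item \emph{A seed in the RE algebra.} We placed the leading terms of the
generators in one cluster chart. Does this chart lift to a generalized quantum
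cluster structure on $\A^+$?
\item \emph{Representations.} Describe the joint spectrum of $\T$ on modules
in which $D$ acts invertibly.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Tal26}
D.~V.~Talalaev, \emph{Commuting families of flag quasideterminants in
reflection equation algebras of type $A$}, arXiv:2610.32521.

\bibitem{Tal24}
D.~V.~Talalaev, \emph{RE-algebras, quasi-determinants and the full Toda
system}, Partial Differ. Equ. Appl. Math. \textbf{11} (2024), 100898.

\bibitem{Tal10}
D.~V.~Talalaev, \emph{Quantum generic Toda system}, arXiv:1012.3296.

\bibitem{DLNT}
P.~Deift, L.-C.~Li, T.~Nanda, C.~Tomei, \emph{The Toda flow on a generic orbit
is integrable}, Comm. Pure Appl. Math. \textbf{39} (1986), 183--232.

\bibitem{GS}
M.~Gekhtman, M.~Shapiro, \emph{Noncommutative and commutative integrability of
generic Toda flows in simple Lie algebras}, Comm. Pure Appl. Math. \textbf{52}
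(1999), 53--84.

\bibitem{Skr}
T.~Skrypnyk, \emph{Commutative integrability of the full quantum Toda system},
Methods Funct. Anal. Topology \textbf{6} (2000), no.~4, 70--84.

\bibitem{FMJ}
F.~Fauquant-Millet, A.~Joseph, \emph{Sur les semi-invariants d'une
sous-alg\`ebre parabolique d'une alg\`ebre enveloppante quantifi\'ee},
Transform. Groups \textbf{6} (2001), 125--142.

\bibitem{Kolb}
S.~Kolb, \emph{Quantum symmetric pairs and the reflection equation},
arXiv:math/0512581.

\bibitem{BFZ}
A.~Berenstein, S.~Fomin, A.~Zelevinsky, \emph{Cluster algebras III: Upper
bounds and double Bruhat cells}, Duke Math. J. \textbf{126} (2005), 1--52.

\bibitem{BZ}
A.~Berenstein, A.~Zelevinsky, \emph{Quantum cluster algebras}, Adv. Math.
\textbf{195} (2005), 405--455.

\bibitem{GR}
I.~Gelfand, V.~Retakh, \emph{Quasideterminants, I}, Selecta Math. (N.S.)
\textbf{3} (1997), 517--546.

\bibitem{Jan}
J.~C.~Jantzen, \emph{Lectures on Quantum Groups}, Amer. Math. Soc., 1996.

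\bibitem{KS}
A.~Klimyk, K.~Schm\"udgen, \emph{Quantum Groups and Their Representations},
Springer, 1997.

\bibitem{JW}
D.~Jordan, N.~White, \emph{The center of the reflection equation algebra via
quantum minors}, J. Algebra \textbf{542} (2020), 308--342.

\bibitem{Isaev}
A.~P.~Isaev, \emph{Lectures on quantum groups and Yang--Baxter equations},
arXiv:2206.08902.
\end{thebibliography}
\end{document}
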